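\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ob}[thm]{Observation}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\alt}{alt}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{How to eat as much of a pizza as possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Winkler's pizza game the first player can always eat $\frac49$ of the pizza. We prove a stronger inequality, valid for pieces of arbitrary real size. For an ordinary pizza of size $1$ it guarantees her $\frac12-\frac{T}{36}$, where $T\leq2$ is the sum of the absolute differences between neighboring pieces. If the positive pieces add up to $s^+$ and the negative ones to $-s^-$, it guarantees her $\min\{\frac{4s^+-7s^-}{9},\frac{s^+-2s^-}{2}\}$. Both bounds are best possible over the whole range of their parameters. We also compute optimal strategies in linear time, which answers a question of Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr.
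\end{abstract}

\maketitle

\section{The Problem}

\noindent A pizza $P$ is cut radially into $n$ pieces, whose sizes in cyclic order are $w_1,\dots,w_n$. Alice and Bob divide it according to two rules:
\begin{enumerate}
 \item Alice opens the game by taking whichever piece she likes;
 \item From then on the players take turns, and each move removes a piece bordering the gap.
\end{enumerate}
Both want the largest possible total. Unless stated otherwise, the sizes are arbitrary real numbers. A player's \emph{lead} is his or her total minus that of the opponent, and the \emph{value} $\val(P)$ is Alice's lead under optimal play. If $P$ has total size $s$, then Alice can eat exactly $\frac12(s+\val(P))$.

After the opening piece $p$ is gone, there remains a \emph{row} $P-p$, which is eaten from its two ends. The value of a row is the optimal lead of the player who moves first in it. Thus opening with $p$ is worth $w_p-\val(P-p)$. We call a pizza, a row, or an interval of consecutive pieces \emph{odd} or \emph{even} according to its number of pieces. A player \emph{follows} the opponent by always taking the piece that the opponent has just uncovered. Taking one piece and then following gives the well-known solution of the even case.

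\begin{ob}\label{ob:even}
If the pieces of an even pizza or an even row are colored alternately, the first player can secure either color class. In particular, she can eat at least half of the total size.
\end{ob}

Odd pizzas can be worse for Alice. Knauer, Micek and Ueckerdt~\cite{KMU} and, independently, Cibulka, Kyn\v{c}l, M\'esz\'aros, Stola\v{r} and Valtr~\cite{CKMSV} proved Winkler's conjecture that she can eat $\frac49$ of every pizza with non-negative sizes. No larger constant works for all pizzas. Both papers leave a question open. The first asks what can be guaranteed if sizes may be negative. The second asks whether $o(n^2)$ preprocessing suffices to find every optimal move in constant time. We answer both, and we also improve the guarantee for ordinary pizzas.

Color the pieces of an odd interval $I=(a_1,\dots,a_{2k+1})$ alternately red and green, with red ends. Its \emph{balance} is red minus green,
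$$\beta(I)=a_1-a_2+\dots+a_{2k+1},$$
and its \emph{depth} is $-\beta(I)$. An odd pizza opened at a cut counts as an odd interval. For a pizza or a row, let $\Lambda$ be the largest total depth of a family of pairwise disjoint odd intervals, the empty family being allowed. Let $\mu_1\geq\mu_2$ be the two largest of the numbers $\max\{0,-w_i\}$, with $\mu_2=0$ if $n=1$.

\begin{thm}\label{thm:main}
For every odd pizza $P$, Bob's optimal lead satisfies
$$-\val(P)\leq\max\Bigl\{\mu_1,\ \frac{\Lambda(P)+4\mu_1+2\mu_2}{9}\Bigr\}.$$
Equality is attained for all values of $\Lambda$, $\mu_1$, $\mu_2$ for which the second term is at least the first.
\end{thm}

For non-negative sizes we have $\mu_1=\mu_2=0$ and $\Lambda\leq s$, which gives the $\frac49$-theorem. But $\Lambda$ can be much smaller than $s$. Let $T=\sum_i|w_i-w_{i+1}|$, with indices modulo $n$, be the \emph{variation} of the pizza.

\begin{cor}\label{cor:variation}
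Of a pizza with non-negative sizes and total size $1$, Alice can eat at least
$$\frac12-\frac{T}{36}=\frac49+\frac1{18}\sum_i\min\{w_i,w_{i+1}\}.$$
For no $T\in(0,2]$ can this bound be replaced by a larger one.
\end{cor}

\begin{cor}\label{cor:signed}
If the positive sizes add up to $s^+$ and the negative sizes to $-s^-$, then Alice can eat at least
$$\min\Bigl\{\frac{4s^+-7s^-}{9},\ \frac{s^+-2s^-}{2}\Bigr\}.$$
For all $s^+,s^-\geq0$ there is a pizza of which she cannot eat more.
\end{cor}

So a positive total size does not protect Alice from a negative outcome. The exact condition that does is $s^+\geq2s^-$.

Our last result concerns the best play on a given pizza. We count arithmetic operations and comparisons at unit cost.

\begin{thm}\label{thm:algo}
The values of all $n$ opening moves of a pizza can be computed in time $O(n)$. After $O(n)$ preprocessing, an optimal move in any position can be found in constant time.
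\end{thm}

The closest earlier work besides \cite{KMU,CKMSV} is that of Brown and Brown~\cite{BB}. They solve the game on rows in linear time (see also Idziaszek~\cite{Id}), which leads them to a quadratic algorithm for pizzas, and they sketch another proof of the $\frac49$-theorem. They also take up negative sizes. Their Theorem~4.9 is a one-parameter estimate of the value in terms of $\sum|w_i|$. It shows, for instance, that Bob's lead is at most $\frac12\sum|w_i|$ when the total size is positive. We claim no priority for Corollary~\ref{cor:signed} in so far as it overlaps with that estimate. Our main contributions are the bound in terms of $\Lambda$ and two separate negative pieces, the resulting Corollary~\ref{cor:variation}, and Theorem~\ref{thm:algo}.

Section~\ref{sec:rows} gives a short account of the theory of rows. In Section~\ref{sec:three} we prove the inequalities, and in Section~\ref{sec:tight} we show that they are tight. Section~\ref{sec:algo} contains the algorithm and relies only on Section~\ref{sec:rows}.

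\section{Partitioning a row}\label{sec:rows}

\noindent The material of this section is essentially contained in~\cite{BB}. We include proofs to keep the paper self-contained.

Number the cuts of a row $w_1,\dots,w_m$ by $0,\dots,m$, and write $[a,b]$ for the interval between the cuts $a<b$. Choose \emph{heights} $h_0,\dots,h_m$ with $h_{c-1}+h_c=w_c$ for all $c$, where $h_0$ is arbitrary. Then every odd interval satisfies
$$\beta([a,b])=h_a+h_b.$$

\begin{defn}
An odd interval is a \emph{block} if none of its odd initial or final segments has smaller balance than the interval itself.
\end{defn}

Blocks are the odd intervals with the heavy greens property of~\cite{KMU}, and the slices of~\cite{BB}. Writing $\equiv$ for equality of parity, an odd interval $[a,b]$ is a block if and only if its cuts $c$ satisfy
\begin{equation}\label{eq:block}
 h_c\geq h_a\ \text{ if }c\equiv a,\qquad h_c\geq h_b\ \text{ if }c\equiv b.
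\end{equation}

Suppose a row is partitioned into blocks. To \emph{contract} it, replace each block by one piece whose size is the balance of the block. The surviving cuts keep their parities and heights. Each deleted cut is at least as high as that end of its block which has the same parity. By~\eqref{eq:block}, a union of consecutive blocks is therefore a block if and only if it is one in the contracted row.

In particular, three consecutive blocks $X,Y,Z$ with $\beta(Y)\geq\beta(X)$ and $\beta(Y)\geq\beta(Z)$ form a block, of balance
$$\beta(X)-\beta(Y)+\beta(Z)\leq\min\{\beta(X),\beta(Z)\}.$$
Replacing them by their union is a \emph{fusion} of \emph{level} $\beta(Y)$.

A partition into blocks is a \emph{valley} if its balances form a non-increasing sequence followed by a non-decreasing one, either of which may be empty. A partition that admits no fusion is a valley, because after the first weak ascent the balances must keep increasing. Single pieces are blocks, so every row has a valley partition.

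\begin{lem}\label{lem:stairs}
Suppose that the first cut $a$ of a row is lowest among the cuts of its parity. Then the row has a partition into blocks with non-decreasing balances, in which the first block has the smallest balance of all odd initial segments.
\end{lem}

\begin{proof}
Put $c_0=a$. Until the row is exhausted, let $c_{i+1}$ be a lowest cut to the right of $c_i$ among those of the opposite parity. Each $c_i$ is lowest in its parity class from $c_i$ onwards. Hence $[c_i,c_{i+1}]$ is a block, and $h_{c_i}\leq h_{c_{i+2}}$ shows that the balances do not decrease. The last assertion follows from the choice of $c_1$.
\end{proof}

We call this partition, or its mirror image, a \emph{staircase}. By~\eqref{eq:block}, every initial or final segment of a block has a staircase that rises from the end of the block.

For a multiset $\mathcal Z$ with elements $z_1\geq z_2\geq\cdots$ put $\alt(\mathcal Z)=z_1-z_2+\cdots$. In the next lemma we allow several rows, a move being the removal of an end piece of any one of them.

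\begin{lem}\label{lem:value}
Choose a valley partition of each row, and let $\mathcal Z$ be the multiset of all balances of their blocks. Then the value of the game is $\alt(\mathcal Z)$. It is optimal to take the outer piece of an end block of largest balance.
\end{lem}

\begin{proof}
Adding a constant to all sizes adds it to all balances and preserves blocks. It changes the value and $\alt(\mathcal Z)$ by the same amount. So we may assume that all odd intervals have positive balance. Let $\mathcal O(\mathcal Z)$ be the set of those $t>0$ that are exceeded by an odd number of elements of $\mathcal Z$. Its measure is $\alt(\mathcal Z)$.

We use induction on the number of pieces. Suppose the first player takes a piece of size $w$, say the left end of a block $X$ of balance $x$. The rest of $X$ has a staircase rising from the right, with an even number of blocks. Let $\mathcal Y$ be the multiset of their balances. They are all at least $x$, since the lowest step is an odd final segment of $X$. Moreover $w=x+\alt(\mathcal Y)$.

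Replacing $X$ by this staircase gives a valley again. Indeed, either the block after $X$, if there is one, has balance at most $x$, or the balances after $X$ are non-decreasing. Let $\mathcal Z'$ be the new multiset of balances. The symmetric difference of $\mathcal O(\mathcal Z)$ and $\mathcal O(\mathcal Z')$ is the disjoint union of $(0,x)$ and $\mathcal O(\mathcal Y)$, and so has measure $w$. By induction the move is worth
$$w-\alt(\mathcal Z')\leq\alt(\mathcal Z).$$
Equality holds if $\mathcal O(\mathcal Z)$ and $\mathcal O(\mathcal Z')$ are disjoint. This is the case when $x=\max\mathcal Z$, for then the two sets are complementary below $x$ and the first is empty from $x$ on. Finally, a valley attains its maximum at an end, so such a move exists.
\end{proof}

\begin{cor}\label{cor:rows}
\begin{enumerate}
 \item Contracting blocks does not change the value of a row.
 \item Let $t$ differ from the balances of all odd intervals of a row. Then the parity of the number of blocks of balance greater than $t$ is the same in all valley partitions. The value of an even row is the measure of the set of those $t\in\mathbb R$ for which this number is odd.
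\end{enumerate}
\end{cor}

\begin{proof}
A valley partition of the contracted row is also one of the original row, which gives~(1). For~(2), add a second row consisting of one piece of size $t$. The value $\alt(\mathcal Z\cup\{t\})$ of this game does not depend on the partition. Its derivative in $t$ is $1$ or $-1$ according to the parity in question. The last assertion restates Lemma~\ref{lem:value}.
\end{proof}

On an odd pizza there is exactly one choice of heights for which each size is the sum of the heights of its two cuts. Namely, $2h_c$ is the balance of the pizza opened at $c$. For a block $I$, let $I^\circ$ be the pizza obtained by gluing its ends together. By~\eqref{eq:block}, the glued cut is a lowest cut of $I^\circ$. Conversely, an odd pizza opened at a lowest cut is a block.

\section{Best Of Three -- Bounding Bob's Lead}\label{sec:three}

\noindent We split the pizza into three blocks and treat a block as a pizza of its own. This plan comes from~\cite{KMU,CKMSV}, and the choice of a minimal triple and the final weights $3,4,2$ are taken from~\cite{CKMSV}. The next two lemmas carry the plan over to real sizes. The inductive Lemma~\ref{lem:induction} then brings in $\Lambda$.

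\begin{lem}\label{lem:three}
Let $P$ be an odd pizza with $\delta=-\val(P)>\mu_1$, and let $c_0$ be a lowest cut. Then there are three cuts of height at most $-\frac\delta2$, one of them $c_0$, that partition $P$ into three blocks.
\end{lem}

\begin{proof}
Call a cut \emph{low} if its height is at most $-\frac\delta2$. If Alice opens with $p$ and follows Bob, she ends up with the red pieces of the pizza opened at some cut $c$, and her lead is $2h_c$. Bob can hold her to $-\delta$. Hence every piece $p$ is red with respect to some low cut.

The low cuts divide $P$ into intervals, an odd number of which are odd. Suppose that only one is odd. It cannot be a single piece, as this piece would have size at most $-\delta<-\mu_1$. So it has a second piece. All other intervals being even, this piece is green with respect to every low cut, a contradiction. Thus at least three intervals are odd. The initial cuts of three successive odd ones divide $P$ into three odd intervals.

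Among all triples of low cuts that divide $P$ into three odd intervals, choose one with the smallest sum of heights. Let $a$ be an end of one of these intervals, and let $c$ be a cut of that interval at even distance from $a$. Replacing $a$ by $c$ again produces three odd intervals, so $h_c\geq h_a$ by minimality. Hence all three intervals are blocks. Finally, $c_0$ is such a cut $c$ for some $a$, and replacing $a$ by $c_0$ gives another minimal triple.
\end{proof}

\begin{lem}\label{lem:plug}
If a pizza $P$ is partitioned into three blocks $I,J,K$, then
$$\val(P)\geq\val(I^\circ)-|\beta(J)-\beta(K)|.$$
\end{lem}

\begin{proof}
Let $p$ be an optimal opening of $I^\circ$, and let $I_1$ and $I_2$ be the parts of $I$ before and after $p$. Then $I^\circ-p=I_2I_1$ and, say, $P-p=I_2JKI_1$. The staircases of $I_2$ and $I_1$ form a valley partition of $I^\circ-p$. Let $\mathcal Z$ be its multiset of balances.

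In $P-p$ contract these blocks as well as $J$ and $K$. Then change the size of the piece representing $K$ to $y=\beta(J)$. This alters the value by at most $|\beta(J)-\beta(K)|$. The resulting row consists of a non-increasing run, two pieces of size $y$, and a non-decreasing run. If a neighbor of the pair has size $u\leq y$, we fuse it with the pair into a block of balance $u$, and obtain a valley with balances $\mathcal Z$. Otherwise the row is already a valley, with balances $\mathcal Z\cup\{y,y\}$. In both cases its value is $\alt(\mathcal Z)=\val(I^\circ-p)$. So $p$ is a sufficiently good opening of $P$.
\end{proof}

For a block $I$ put $\psi(I)=\max\{0,-\val(I^\circ)\}$, and let $\mu(I)$ be the number $\mu_1$ of the pizza $I^\circ$.

In the situation of Lemma~\ref{lem:three}, call the three blocks $I_A,I_B,I_C$, with depths $A\leq B\leq C$. The doubled heights of the three cuts are
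$$A-B-C\leq B-A-C\leq C-A-B.$$
The smallest of them is $2h_{c_0}$, and the largest is at most $-\delta$. Together with Lemma~\ref{lem:plug}, applied to $I_A$ and to $I_C$, this gives
\begin{align}
 \delta&\leq A+B-C,\label{eq:one}\\
 \delta&\leq\psi(I_A)+C-B,\label{eq:two}\\
 \delta&\leq\psi(I_C)+B-A.\label{eq:three}
\end{align}

\begin{lem}\label{lem:induction}
Every block $I$ of depth $D$, regarded as a row, satisfies
$$D+4\psi(I)\leq\Lambda(I)+4\mu(I).$$
\end{lem}

\begin{proof}
We use induction on the number of pieces. Since $D\leq\Lambda(I)$, we may assume $\psi(I)>\mu(I)$. Apply Lemma~\ref{lem:three} to $I^\circ$, with $c_0$ the glued cut. The three blocks are then intervals of the row $I$, and $D=-2h_{c_0}=B+C-A$. Adding~\eqref{eq:one} and~\eqref{eq:two} gives $2\psi(I)\leq A+\psi(I_A)$. By the induction hypothesis for $I_A$, and because $\psi(I_A)\geq0$,
\begin{align*}
 \Lambda(I)+4\mu(I)&\geq\Lambda(I_A)+4\mu(I_A)+B+C\\
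 &\geq A+4\psi(I_A)+B+C\\
 &=D+2A+4\psi(I_A)\geq D+4\psi(I).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
Assume $\delta=-\val(P)>\mu_1$ and apply Lemma~\ref{lem:three}. Adding~\eqref{eq:one}, \eqref{eq:two} and~\eqref{eq:three} with weights $3$, $4$ and $2$ yields
$$9\delta\leq\bigl(A+4\psi(I_A)\bigr)+B+\bigl(C+2\psi(I_C)\bigr).$$
By Lemma~\ref{lem:induction} the first term is at most $\Lambda(I_A)+4\mu(I_A)$. The second is at most $\Lambda(I_B)$. The third is the average of $C$ and $C+4\psi(I_C)$, so it is at most $\Lambda(I_C)+2\mu(I_C)$. The three blocks are disjoint, and therefore the sum is at most $\Lambda(P)+4\mu_1+2\mu_2$.
\end{proof}

\begin{proof}[Proof of the bounds in Corollaries~\ref{cor:variation} and~\ref{cor:signed}]
By Observation~\ref{ob:even} we may assume that the pizza is odd.

If all sizes are non-negative, the depth of $(a_1,\dots,a_{2k+1})$ is at most
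$$\sum_{j=1}^k\max\{0,a_{2j}-a_{2j-1}\}.$$
The ascents between neighbors add up to $\frac T2$ around the pizza. Hence $\Lambda\leq\frac T2$, and Bob's lead is at most $\frac T{18}$. The second form of the bound follows from $|x-y|=x+y-2\min\{x,y\}$.

For arbitrary sizes we have $\Lambda\leq s^++s^-$ and $\mu_1+\mu_2\leq s^-$. So Bob's lead $\delta$ is at most $\max\{s^-,\frac19(s^++5s^-)\}$, and Alice eats $\frac12(s^+-s^--\delta)$.
\end{proof}

\section{Worst Cases -- The Bounds Are Tight}\label{sec:tight}

\noindent When Alice opens an odd pizza with $p$, Bob faces an even row and can secure either of its color classes. In terms of heights this says:
\begin{equation}\label{eq:bob}
 \text{opening with $p$ is worth at most $2h_c$, for each cut $c$ bounding $p$.}
\end{equation}

Given $\delta\geq\mu\geq\nu\geq0$, let $Q(\delta,\mu,\nu)$ be the pizza made of three blocks of the form $(0,x,-m,x,0)$, of depth $D=2x+m$, with the following data.
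$$\begin{array}{c|ccc}
 &D&m&x\\\hline
 I_A&A=2\delta-\mu&\mu&\delta-\mu\\
 I_B&B=3\delta-\mu-\nu&\nu&\frac12(3\delta-\mu-2\nu)\\
 I_C&C=4\delta-2\mu-\nu&\nu&2\delta-\mu-\nu
\end{array}$$
For $\mu=\nu=0$ and $\delta=2$ this is the extremal $15$-piece pizza of~\cite{CKMSV}.

\begin{prop}\label{prop:example}
The pizza $Q(\delta,\mu,\nu)$ has $\mu_1=\mu$, $\mu_2=\nu$, $\Lambda=\sum|w_i|=9\delta-4\mu-2\nu$, and value $-\delta$.
\end{prop}

\begin{proof}
All $x$ are non-negative, so $\sum|w_i|=A+B+C\leq\Lambda\leq\sum|w_i|$. This gives the stated parameters, and the inequality of Theorem~\ref{thm:main} shows that the value is at least $-\delta$. We check that no opening is worth more. Note that $A\leq B\leq C$, and that $x+m\leq A$ in each block. Let Alice open in a block of depth $D$, and let $D'$ and $D''$ be the other two depths.

\emph{Case 1. She takes an end piece.} It is bounded by a cut between two blocks, whose doubled height is at most $C-A-B=-\delta$. Apply~\eqref{eq:bob}.

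\emph{Case 2. She takes the middle piece.} The lower end of the block has doubled height $-D-|D'-D''|$. The cut two pieces further in is higher by $x$ and bounds the middle piece. By~\eqref{eq:bob} the opening is worth at most
$$2x-D-|D'-D''|=-m-|D'-D''|.$$

\emph{Case 3. She takes a piece of size $x$.} Since $(-m,x,0)$ is a block, the remaining row contracts, up to symmetry, to $(-x-m,-D',-D'',0)$. As $x+m\leq A$, this is a valley of value $x+m+|D'-D''|$. Again the opening is worth $-m-|D'-D''|$.

Finally, $m+|D'-D''|$ equals $\delta$ for $I_A$ and $I_C$, and $2\delta-\mu\geq\delta$ for $I_B$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of tightness in Corollary~\ref{cor:signed}]
If $s^+\geq4s^-$, take $Q(\delta,s^-,0)$ with $\delta=\frac19(s^++5s^-)\geq s^-$. Its positive sizes add up to $9\delta-5s^-=s^+$, and Alice eats $\frac19(4s^+-7s^-)$. If $s^+<4s^-$, take the pizza $(-s^-,\frac12s^+,\frac12s^+)$. Whatever Alice does, Bob can take a piece of size $\frac12s^+$, which leaves her $\frac12(s^+-2s^-)$.
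\end{proof}

\begin{proof}[Proof of tightness in Corollary~\ref{cor:variation}]
The pizza $Q(2,0,0)$ has size $18$ and variation $36$, which settles $T=2$. For $T<2$, insert $2k$ pieces of size $\varepsilon>0$ at a cut $c$ between two of its blocks. Together with the preceding zero they form a block of balance $0$. By contraction, every opening outside this block keeps its value. The cuts of the inserted pieces have heights $h_c,\varepsilon-h_c,\dots,h_c$. So by~\eqref{eq:bob}, every opening inside the block is worth at most $2h_c\leq-2$.

The new pizza has size $s=18+2k\varepsilon$ and variation $36+2\varepsilon$. For large $k$ choose $\varepsilon=(18-9T)/(kT-1)$, so that the variation is $Ts$. After scaling to size $1$, Alice eats at most
$$\frac12-\frac1s=\frac12-\frac{T}{36+2\varepsilon},$$
and $\varepsilon\to0$ as $k\to\infty$.
\end{proof}

\section{Best Of All -- A Linear-Time Strategy}\label{sec:algo}

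\noindent The main task is to evaluate all the rows $I^\circ-p$ of a block $I$ at once. We do this along a tree of fusions.

Consider a sequence of fusions that starts with the single pieces of $I$ and ends with $I$. Its \emph{tree} has the blocks that occur as nodes, and the children of a node are the three blocks from which it was fused.

\begin{lem}\label{lem:tree}
Every block $I$ has such a sequence with non-increasing levels, and the tree of one of them can be computed in linear time.
\end{lem}

\begin{proof}
Any contraction of $I$ is a block. If it has more than one piece, its second piece is at least as large as the first, and likewise at the other end. So some inner piece is largest, and a fusion is possible. Now scan $I$ from left to right, push each piece on a stack, and fuse the top three blocks as long as possible. This takes linear time and ends in a partition that admits no fusion, which must be $\{I\}$. Each fusion removes two cuts.

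Suppose that the fusion of $X,Y,Z$ into $W$, of level $y$, is directly followed by a fusion of level $y'>y$. We claim that they can be exchanged, each keeping its level and its two cuts. This is clear if $W$ does not take part in the second fusion. As $\beta(W)\leq y$, it cannot be the middle block. So by symmetry let the second fusion involve $W,Y',Z'$, in this order. Since $\beta(Z)\leq y<y'$, we may first fuse $Z,Y',Z'$. The result has balance at most $\beta(Z)$, and so it can then be fused with $X$ and $Y$.

Hence ordering the fusions by decreasing level, with ties kept in their original order, gives a valid sequence. We need not carry out this sorting. Order the inner cuts of $I$ as their fusions are ordered, the two cuts of one fusion being consecutive. Two cuts can be compared in constant time. Splitting $I$ at its last cut in this order, and continuing recursively on both sides, defines the Cartesian tree of the cuts, which can be built in linear time~\cite{GBT}. Merging the two splits that belong to each fusion gives the required tree.
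\end{proof}

Fix this tree. For a node $N$, let $f_N$ be the level at which it is formed and $e_N$ the level at which it is fused into its parent. We put $f_N=\infty$ for leaves and $e_N=-\infty$ for the root. Then $e_N\leq f_N$, and $\beta(N)\leq e_N$ unless $N$ is the root. Write $\langle x\rangle_N$ for the point of $[e_N,f_N]$ nearest to $x$.

For a piece $p$ of a block $N$, let $\ell_N(p)$ be the smallest balance of an odd initial segment of $N$ not containing $p$. Define $r_N(p)$ in the same way with final segments. An empty minimum is $\infty$.

\begin{lem}\label{lem:formula}
For every piece $p$ of $I$,
$$\val(I^\circ-p)=\sum_N\bigl|\langle\ell_N(p)\rangle_N-\langle r_N(p)\rangle_N\bigr|,$$
where $N$ runs over the nodes containing $p$ that are not leaves.
\end{lem}

\begin{proof}
We first show by induction that every odd subinterval $[c',d']$ of a node $N$ that starts with a green piece of $N$ has balance at least $f_N$. Let $N$ have children $X,Y,Z$, with $Y=[c,d]$. Then $c'\equiv c$ and $d'\equiv d$. If the subinterval lies in $X$ or in $Z$, the induction hypothesis applies, since $f_X,f_Z\geq f_N$. Otherwise $c'$ is a cut of $X$ or $Y$, and $d'$ is a cut of $Y$ or $Z$. Then~\eqref{eq:block} gives $h_{c'}+h_{d'}\geq h_c+h_d=f_N$.

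Now let $t$ differ from the balances of all odd intervals of $I^\circ$, and perform the fusions of level greater than $t$. In the resulting partition, $p$ lies in the unique node $N$ containing it with $e_N<t<f_N$. The other blocks are even in number and have balance less than $t$.

Split the two parts of $N$ on either side of $p$ into staircases. Their lowest steps have balances $\ell_N(p)$ and $r_N(p)$. A second step starts with a green piece of $N$, so all further steps have balance greater than $t$. We have thus partitioned $I^\circ-p$ into three runs of blocks: a non-increasing run with balances above $t$, a middle run with balances below $t$, and a non-decreasing run with balances above $t$. The middle run has an odd number of blocks if and only if exactly one of $\ell_N(p)$ and $r_N(p)$ is less than $t$.

Fuse within the middle run as long as possible. This preserves the parity of its number of blocks, keeps its balances below $t$, and turns the whole partition into a valley. The total number of blocks is even. So the number of balances above $t$ is odd if and only if $t$ lies between $\ell_N(p)$ and $r_N(p)$. Integrating over $t$ by Corollary~\ref{cor:rows}(2) gives the formula. The leaf contributes nothing.
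\end{proof}

\begin{lem}\label{lem:linear}
The values $\val(I^\circ-p)$, for all pieces $p$ of a block $I$, can be computed in linear time.
\end{lem}

\begin{proof}
Let $N=[a,b]$ be a node. A cut $c\equiv b$ of $N$ is a \emph{record} of $N$ if it is strictly lower than all earlier cuts of $N$ of the same parity. The minimum $\ell_N(p)$, if finite, is attained as $h_a+h_c$ at a record $c$.

We process the nodes from the leaves upwards. Each node $N$ receives a linked list $L_N$ of cuts of $N$ with the parity of $b$, ordered from left to right, such that
\begin{equation}\label{eq:list}
 L_N\text{ contains every record $c$ of $N$ with }h_a+h_c\leq f_N.
\end{equation}
The list of a leaf consists of its right end. To process $N$, delete cuts $c$ from the front of $L_N$ as long as $h_a+h_c>e_N$, and read the first remaining cut, if there is one. By~\eqref{eq:list}, taking running minima over the cuts just seen determines the step function $p\mapsto\langle\ell_N(p)\rangle_N$. Indeed, records missing from the list do not affect it, and beyond the first remaining cut it equals $e_N$.

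If $N$ has children $X,Y,Z$, we let $L_N$ be the concatenation of what remains of $L_X$ and $L_Z$. To verify~\eqref{eq:list}, write $Y=[c_1,c_2]$ and recall that $f_N=e_X=e_Z=\beta(Y)$. Let $c$ be a record of $N$ with $h_a+h_c\leq f_N$.
\begin{itemize}
 \item If $c\leq c_1$, then $c$ is a record of $X$ with $h_a+h_c\leq e_X$. So it was in $L_X$ and has not been deleted.
 \item The case $c_1<c\leq c_2$ is impossible, because there $h_c\geq h_{c_1}$.
 \item If $c>c_2$, then $c$ is a record of $Z$ with $h_{c_2}+h_c<h_{c_2}+h_{c_1}=e_Z$. So it was in $L_Z$ and has not been deleted.
\end{itemize}

Every cut is deleted at most once, and each node needs constant additional time. So all these step functions together have linearly many steps and are found in linear time. The same holds for the functions $p\mapsto\langle r_N(p)\rangle_N$.

For each non-leaf node, merge its two lists of steps by position. This gives its term in Lemma~\ref{lem:formula} as a step function of $p$, which we extend by zero outside $N$. Add the jumps of all these functions into one array indexed by the cuts. The prefix sums of this array are the required values.
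\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We treat the opening move first.

\medskip
\noindent\emph{Case 1. The pizza is odd.} Open it at a lowest cut and apply Lemma~\ref{lem:linear}.

\medskip
\noindent\emph{Case 2. The pizza is even.} Color the pieces alternately black and white, and give each odd interval the color of its ends. The complement of a black interval $X$ is a white interval $Y$, and $\beta(X)-\beta(Y)$ does not depend on $X$. Choose $X$ of smallest balance among the black intervals. Then $Y$ has smallest balance among the white ones, and both are blocks.

This pair can be found in linear time. Open the pizza anywhere, so that one of $X$ and $Y$ becomes an interval of the resulting row. A scan with running minima of the heights finds an interval of smallest balance of each color in this row, and it remains to compare the two candidates.

By symmetry, consider a piece $p$ of $X$. Put $y=\beta(Y)$, $\ell=\ell_X(p)$ and $r=r_X(p)$. We claim that
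\begin{equation}\label{eq:evenpizza}
 \val(P-p)=\val(X^\circ-p)+2\min\{\ell,r,y\}-y.
\end{equation}
The row $P-p$ arises from $X^\circ-p$ by inserting $Y$ between the two staircases. The second step of a staircase is a white interval. So all steps have balance at least $y$, except possibly the lowest ones, whose balances are $\ell$ and $r$. The total number of steps is even. We apply Lemma~\ref{lem:value}.
\begin{itemize}
 \item If $\ell,r\geq y$, the insertion gives a valley with the new smallest balance $y$, and the value changes by $y$.
 \item If $\ell<y\leq r$, it gives a valley in which the last term $-\ell$ of the alternating sum is replaced by $-y+\ell$. The case $r<y\leq\ell$ is symmetric.
 \item If $\ell,r<y$, we fuse $Y$ with its neighbors and get a valley. The last two terms, which sum to $|\ell-r|$, are replaced by $\ell+r-y$.
\end{itemize}
This proves~\eqref{eq:evenpizza}. All the numbers $\ell$ and $r$ are running minima, so Lemma~\ref{lem:linear}, applied to $X$ and to $Y$, finishes this case.

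\medskip
\noindent\emph{Later moves.} Write the pizza down twice in a row and choose heights. Every position after the opening is an interval $[a,b]$ of this row. Let $a^+$ be the first cut to the right of $a$ that has the parity of $a$ and is strictly lower, with $a^+=\infty$ if there is none. Put
$$m_a=\min\{h_c: a<c<a^+,\ c\not\equiv a\},\qquad\lambda_a=h_a+m_a.$$
We compute these from right to left. For a given $a$, start with $c=a+2$ and the provisional minimum $h_{a+1}$. While $c$ is a cut with $h_c\geq h_a$, include $m_c$ in the minimum and replace $c$ by $c^+$. Each cut is passed over at most once, so this takes linear time in total. Define and compute $b^-$ and $\rho_b$ symmetrically.

In position $[a,b]$ we play as follows. If $a^+>b$, take the right end. Otherwise, if $b^-<a$, take the left end. In the remaining case take the left end if $\lambda_a\geq\rho_b$, and the right end if not.

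In the first two cases Lemma~\ref{lem:stairs} gives a staircase rising towards the chosen end, and the move is optimal by Lemma~\ref{lem:value}. In the remaining case take a partition of $[a,b]$ into blocks that admits no fusion. Let $a=c_0<\dots<c_k=b$ be its cuts and $z_1,\dots,z_k$ its balances. If $k=1$ or $z_1\leq z_2$, all balances are non-decreasing. Then $h_{c_0}\leq h_{c_2}\leq\cdots$, and~\eqref{eq:block} gives $a^+>b$, which is excluded. So $z_1>z_2$, that is, $h_{c_2}<h_a$. Hence $c_1<a^+\leq c_2$, and~\eqref{eq:block} for the first two blocks shows $m_a=h_{c_1}$. Thus $\lambda_a=z_1$. Likewise $\rho_b=z_k$, and the move is optimal by Lemma~\ref{lem:value}.
\end{proof}

\noindent\textbf{Final remarks.} Adding a constant to all sizes of an odd pizza adds it to the value and leaves the variation unchanged. So the proof of Corollary~\ref{cor:variation} shows that every odd pizza with real sizes satisfies
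$$\val(P)\geq\min_i w_i-\frac{T}{18}.$$
Scaled and shifted copies of $Q(2,0,0)$ attain equality for all values of $\min_iw_i$ and $T$.

Theorem~\ref{thm:main} is exact whenever its second term dominates, and its first term cannot be dropped, as the pizzas $(-\mu_1,x,x)$ with $x\geq0$ show. When the first term dominates and $\mu_2>0$, we have not determined the exact worst case as a function of all three parameters $\Lambda$, $\mu_1$ and $\mu_2$.

\begin{thebibliography}{9}

\bibitem{BB}
D.~E. Brown and L.~G. Brown.
\newblock Graph games and the pizza problem.
\newblock arXiv:1509.07533, 2015.

\bibitem{CKMSV}
J.~Cibulka, J.~Kyn\v{c}l, V.~M\'esz\'aros, R.~Stola\v{r}, and P.~Valtr.
\newblock Solution of Peter Winkler's pizza problem.
\newblock In \emph{Fete of Combinatorics and Computer Science}, Bolyai Soc. Math. Stud. 20, pages 63--93. Springer, 2010. arXiv:0812.4322.

\bibitem{GBT}
H.~N. Gabow, J.~L. Bentley, and R.~E. Tarjan.
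\newblock Scaling and related techniques for geometry problems.
\newblock In \emph{Proc. 16th ACM Symposium on Theory of Computing}, pages 135--143, 1984.

\bibitem{Id}
T.~Idziaszek.
\newblock An optimal algorithm for calculating the profit in the coins in a row game.
\newblock Manuscript.

\bibitem{KMU}
K.~Knauer, P.~Micek, and T.~Ueckerdt.
\newblock How to eat $4/9$ of a pizza.
\newblock \emph{Discrete Math.}, 311:1635--1645, 2011. arXiv:0812.2870.

\end{thebibliography}

\end{document}
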